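\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jpb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assM}{Assumption $\mathfrak M$}
\newtheorem*{assN}{Assumption $\mathfrak N$}
\newtheorem*{assZ}{Assumption $\mathfrak N_0$}
\numberwithin{equation}{section}

\title[Solitary waves in the sharp range of orders]{Solitary waves for Coifman--Meyer nonlinearities in the sharp range of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

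\begin{document}

\begin{abstract}
We study solitary waves of $u_t+(Mu-N(u,u))_x=0$, where $M$ is a Fourier multiplier of order $s\ge0$ and $N$ is a symmetric bilinear Fourier multiplier. Existence is governed by the total order $r$ of $N$ and the order $\rho$ of its high--high--low interactions. For symbols that need only be measurable, we find smooth waves of every small mass if $\rho\le s$, of every subcritical speed if $\rho<s$ and $r<(3s-1)/2$, and energy minimizers of every mass if $\rho<s$ and $r<s-1/2$. The first two ranges are optimal, and so is the third when $s>0$. In particular, whenever $\rho>s$ there is a nonlinearity, equal to $u^2$ at low frequencies, for which the equation with Korteweg--de Vries dispersion has no solitary wave at all. The results extend a theorem of Marstrander and cover Babenko's equation for gravity waves.
\end{abstract}

\maketitle

\section{Introduction}

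This paper concerns the equation
\begin{equation}\label{eq:time}
u_t+(Mu-N(u,u))_x=0,
\end{equation}
in which $u$ is real and both the dispersion and the nonlinearity are Fourier multipliers:
\[
\widehat{Mu}(\xi)=m(\xi)\hat u(\xi),\qquad
\widehat{N(u,v)}(\xi)=\frac1{\sqrt{2\pi}}\int_\R n(-\xi,\xi-\eta,\eta)\hat u(\xi-\eta)\hat v(\eta)\,d\eta .
\]
The symbol $n$ is a function on the plane $\Pi=\{\bxi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$, and $n=1$ gives the ordinary product. A \emph{solitary wave} of speed $\nu$ is a non-zero real solution $u\in H^\infty(\R)=\bigcap_kH^k(\R)$ of
\begin{equation}\label{eq:steady}
-\nu u+Mu-N(u,u)=0.
\end{equation}
We call $\mu=\frac12\norm u_{L^2}^2$ its mass, and say that the speed is subcritical if $\nu<m(0)$.

\subsection{Background}
For local nonlinearities, Weinstein \cite{We} constructed solitary waves by minimizing the energy at fixed mass, using the concentration--compactness method of Lions \cite{Li}. Arnesen \cite{Ar} extended this to dispersion of low order. If $N(u,u)=u^2$ and $m(\xi)=|\xi|^s$, the energy is bounded below at every mass when $s>\frac12$. Waves exist down to $s>\frac13$ \cite{FL}, but not below that value \cite{LPS}. For inhomogeneous symbols, small waves were found by Maehlen \cite{Mae} when $s>\frac13$. Whitham-type symbols of negative order were treated by Ehrnstr\"om, Groves and Wahl\'en \cite{EGW} and by Hildrum \cite{Hi}. Particular nonlocal nonlinearities appear in \cite{DNW,DN,Mar2}.

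The closest earlier work is that of Marstrander \cite{Mar}, who took up \eqref{eq:time} for a general class of $N$. There $s>0$, the symbol $m$ is $C^1$, and $n$ is a cyclic sum of products $n_1(\xi_1)n_2(\xi_2)n_3(\xi_3)$ of Mikhlin-type symbols whose orders satisfy
\begin{equation}\label{eq:old}
r_i<\tfrac s2,\qquad r_1+r_2+r_3<s-\tfrac12,\qquad r_i+r_j<\tfrac{3s-1}2\quad(i\ne j).
\end{equation}
Theorem 1.1 of \cite{Mar} then gives waves of every mass, with estimates for their size and speed. Smooth non-separable symbols are admitted under stronger conditions, among them $r_1+r_2+r_3<s-\frac54$. Pure gravity waves are named in \cite{Mar} as a goal beyond the reach of that theorem.

\subsection{Results}
Write $\jpb\xi=(1+\xi^2)^{1/2}$, $\xi_{\max}=\max_i|\xi_i|$ and $\xi_{\min}=\min_i|\xi_i|$. We say that $n$ has \emph{order $(\rho,r)$} if
\[
|n(\bxi)|\lesssim W(\bxi):=\jpb{\xi_{\max}}^{\rho}\jpb{\xi_{\min}}^{r-\rho}.
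\]
Thus $r$ is the order when all three frequencies are comparable, and $\rho$ is the order when one of them stays bounded. The assumptions and the exponent $s'>\frac12$ are specified in Section \ref{sec:method}.

\begin{theorem}[Existence]\label{thm:main}
Let Assumptions $\mathfrak M$ and $\mathfrak N$ hold.
\begin{enumerate}
\item[(a)] Suppose that $\rho\le s$, with $r$ arbitrary, and that Assumption $\mathfrak N_0$ holds. Then there is $\mu_*>0$ such that every $\mu\in(0,\mu_*)$ is the mass of a solitary wave with subcritical speed. For each $k\ge0$ and each finite $\mu_0\le\mu_*$, the estimates
\begin{enumerate}
\item[(i)] $\norm u_{H^k}\simeq\mu^{1/2}$,
\item[(ii)] $\norm u_{L^\infty}\lesssim\norm{\hat u}_{L^1}\simeq m(0)-\nu\simeq\mu^\beta$, where $\beta=\frac{s'}{2s'-1}$,
\end{enumerate}
hold uniformly for $0<\mu<\mu_0$.
\item[(b)] If, in addition, $\rho<s$ and $r<s-\frac12$, then \textup{(a)} holds with $\mu_*=\infty$, and the waves are global minimizers of the energy at fixed mass.
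\item[(c)] If $\rho<s$, $r<\frac{3s-1}2$ and $n$ is not zero almost everywhere, then every $\nu<m(0)$ is the speed of a solitary wave.
\end{enumerate}
\end{theorem}

Each part has a converse, in which the dispersion is prescribed.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $m$ satisfy Assumption $\mathfrak M$ and let $\rho,r\in\R$. In each case below, $n$ is a real, even symbol of order $(\rho,r)$ that satisfies Assumption $\mathfrak N$.
\begin{enumerate}
\item[(a)] Let $\rho>s$, and let $m$ be $C^1$ on $[1,\infty)$ with $|m'(\xi)|\lesssim\xi^{s-1}$ there. Then there is $n$, equal to $1$ near the origin, for which no solitary wave has speed $\nu\le m(0)$. If $s>0$ and $m$ is strictly increasing on $(0,\infty)$, then $n$ can be chosen so that there is no solitary wave of any speed.
\item[(b)] Let $s>0$, and let $\rho\ge s$ or $r\ge s-\frac12$. Then there is a continuous $n>0$ for which the energy is unbounded below at every sufficiently large mass.
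\item[(c)] Let $\rho\ge s$ or $r\ge\frac{3s-1}2$, and let $\nu<m(0)$. Then there is a non-zero $n$ for which no solitary wave has speed $\nu$.
\end{enumerate}
\end{theorem}

\subsection{Method}\label{sec:method}
Solutions of \eqref{eq:steady} are critical points of the energy $\cE=\cM-\cN$ at fixed $\cQ$, where
\[
\cM(u)=\frac12\int_\R uMu\,dx,\qquad \cN(u)=\frac13\int_\R uN(u,u)\,dx,\qquad \cQ(u)=\frac12\int_\R u^2\,dx .
\]
We make the following assumptions.

\begin{assM}
The symbol $m$ is real, even and measurable. For some $s\ge0$ and $s'>\frac12$, one has $m(\xi)-m(0)\simeq|\xi|^{s'}$ for $|\xi|<1$ and $m(\xi)-m(0)\simeq|\xi|^s$ for $|\xi|\ge1$.
\end{assM}

\begin{assN}
The symbol $n\colon\Pi\to\mathbb C$ is measurable, has order $(\rho,r)$, is invariant under permutations of $\xi_1,\xi_2,\xi_3$, and satisfies $n(-\bxi)=\overline{n(\bxi)}$.
\end{assN}

\begin{assZ}
As $t\downarrow0$, $n(t\bxi)$ converges almost everywhere to a function $n_0$ that is not zero almost everywhere.
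\end{assZ}

The existence proof rests on two observations. First, the cubic form $\cN$ is a norm limit of forms with smooth separable symbols. Vanishing and dichotomy can therefore be handled by weak limits, in the manner of Brezis and Lieb \cite{BL}, without commutator estimates. Second, for part (a) we minimize in a small Sobolev ball, as in \cite{Bu,EGW}, but we replace the penalization used there by a linear heat flow. The flow lowers the energy until it reaches a cone, and on that cone subadditivity follows by scaling.

For Theorem \ref{thm:sharp}(a) we perturb a given symbol by a weak chain of frequency doublings, which carries a prospective wave to a very high frequency. There the wave acts as a source in a Toeplitz equation whose symbol changes sign, and that equation has no regular solution. Baire's theorem then removes all waves at once.

\subsection{Discussion of assumptions and related equations}
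Cyclic symmetry of $n$ is the condition found in \cite{Mar} for a variational formulation. Symmetrizing in $\xi_2,\xi_3$ does not change $N(u,u)$, so full symmetry is no further restriction. Assumption $\mathfrak N_0$ holds if $n$ is continuous and non-zero at the origin, and also for non-zero symbols that are homogeneous of degree zero near it.

The symbols in \cite{Mar} have order $(\rho,r)$ with $\rho=\max_{i\ne j}(r_i+r_j)$ and $r=r_1+r_2+r_3$. Theorem \ref{thm:main}(b) therefore contains both versions of the main theorem there. It removes separability, all smoothness, and the last condition in \eqref{eq:old}. It weakens $r_i<\frac s2$ to $r_i+r_j<s$, and gains $\frac34$ of a derivative for non-separable symbols. Since $\beta>\frac12$, it also improves the bound $\norm u_{L^\infty}\lesssim\mu^{1/2}$.

Whitham-type symbols, with $m(0)-m(\xi)\simeq\min(|\xi|^{s'},1)$, become the case $s=0$ after changing the signs of $m$, $n$ and $\nu$. The endpoint $\rho=s$ in part (a) includes both forms of Babenko's equation left open in \cite{Mar}; see Appendix \ref{app}.

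The sharpness results have two limits. Theorem \ref{thm:sharp}(b) is a statement about minimizers. We do not claim that waves of large mass can be absent for every choice of orders in that range, although Appendix \ref{app} gives one example in which they are. Also, the symbol in Theorem \ref{thm:sharp}(a) is only measurable, and we do not prove that a smooth one exists.

\section{Preliminaries}

\subsection{Functional-analytic setting}
Subtracting $m(0)$ from $m$ and $\nu$, we assume from now on that $m(0)=0$, and we write $\lambda=-\nu$. Then $m\ge0$ and $\cM(u)+\cQ(u)\simeq\norm u_{H^{s/2}}^2$. The Fourier transform is unitary, $D=-i\partial_x$, and $P_E=\mathbf 1_E(D)$. The \emph{spectrum} of $f$ is the support of $\hat f$. Set
\[
T_n(u,v,w)=\int_\R uN(v,w)\,dx=\frac1{\sqrt{2\pi}}\int_\Pi n(\bxi)\hat u(\xi_1)\hat v(\xi_2)\hat w(\xi_3)\,d\xi_2\,d\xi_3 .
\]
This form is symmetric, and real on real functions, so $\cN'(u)=N(u,u)$. If $n$ is not zero almost everywhere, polarization shows that $T_n(\phi,\phi,\phi)>0$ for some real $\phi$ with $\hat\phi\in C_c^\infty$. We shall often use that the two largest of the $|\xi_i|$ differ by at most a factor $2$, and that $W$ increases with both $\rho$ and $r$. Put $b=\max(r,s)$.

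\begin{lemma}[Upper bounds for $N$]\label{lem:bounds}\leavevmode
\begin{enumerate}
\item[(i)] If $2t\ge\rho$ and $2t+\tau>r+\frac12$, then
\[
|T_n(u,v,w)|\lesssim\sum_{cyc}\norm u_{H^t}\norm v_{H^t}\norm w_{H^\tau}.
\]
\item[(ii)] If $2t\ge\rho$, $3t>r+\frac12$ and $k\ge t$, then $\norm{N(u,u)}_{H^{k-2t}}\lesssim\norm u_{H^t}\norm u_{H^k}$.
\item[(iii)] If $\rho\le s$, then
\[
|\widehat{N(u,u)}(\xi)|\lesssim\jpb\xi^s\int_{|\eta|\le|\xi-\eta|}|\hat u(\xi-\eta)|\,\jpb\eta^b|\hat u(\eta)|\,d\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Where $|\xi_3|=\xi_{\min}$ we have $W\lesssim\jpb{\xi_1}^t\jpb{\xi_2}^t\jpb{\xi_3}^{r-2t}$. By Young's inequality, this region contributes at most a multiple of $\norm u_{H^t}\norm v_{H^t}\norm{\jpb\cdot^{r-2t}\hat w}_{L^1}$, and Cauchy--Schwarz gives (i). The bound holds with absolute values inside the integral. Hence (ii) follows from (i) with $\tau=t$, by duality and the inequality $\jpb{\xi_1}^{k-t}\lesssim\jpb{\xi_2}^{k-t}+\jpb{\xi_3}^{k-t}$.

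For (iii), symmetry lets us assume $|\xi_3|\le|\xi_2|$. If $|\xi_3|\le|\xi_1|$, then $W\lesssim\jpb{\xi_1}^s\jpb{\xi_3}^{r-s}$. Otherwise $|\xi_3|\simeq\xi_{\max}$ and $W\lesssim\jpb{\xi_3}^b$.
\end{proof}

We call $\sigma\ge0$ \emph{admissible} if $2\sigma>\rho$ and $3\sigma>r+\frac12$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $\sigma$ be admissible. In the norm of trilinear forms on $H^\sigma$, the form $T_n$ is a limit of finite sums of forms
\begin{equation}\label{eq:simple}
\int_\R\phi_1(D)u\cdot\phi_2(D)v\cdot\phi_3(D)w\,dx,\qquad\phi_i\in C_c^\infty(\R).
\end{equation}
Moreover, $T_{n_j}\to T_n$ in this norm if $|n_j|\lesssim W$ uniformly and $n_j\to n$ in $L^4_{\rm loc}(\Pi)$.
\end{lemma}

\begin{proof}
Choose $t<\sigma$ with $2t\ge\rho$ and $3t>r+\frac12$. By Lemma \ref{lem:bounds}(i), the part of the form where $\xi_{\max}>K$ has norm $O(K^{t-\sigma})$. For the remaining part, H\"older's inequality and Young's inequality for three functions in $L^{3/2}$ give
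\[
|T_n(u,v,w)|\le\norm n_{L^4}\Bigl(\int_\Pi|\hat u(\xi_1)\hat v(\xi_2)\hat w(\xi_3)|^{4/3}\Bigr)^{3/4}\le\norm n_{L^4}\norm u_{L^2}\norm v_{L^2}\norm w_{L^2}.
\]
Both claims follow, since the products $\phi_1(\xi_1)\phi_2(\xi_2)\phi_3(\xi_3)$ span a dense subspace of $L^4(\Pi)$.
\end{proof}

\subsection{Bounds for the infimum $\Gamma_\mu$}
We prove parts (a) and (b) of Theorem \ref{thm:main} together, under Assumption $\mathfrak N_0$. In the \emph{global case} (b), set
\[
\sigma=\tfrac s2,\qquad U=H^{s/2},\qquad\mu_*=\infty .
\]
In the \emph{local case} (a), set
\[
\sigma=b+1,\qquad U=\{u:\norm u_{H^\sigma}\le\delta\},\qquad\mu_*=\frac{\delta^2}{2R^2}.
\]
The constant $R\ge2^{\sigma/2}$ is fixed in Lemma \ref{lem:heat}, and $\delta>0$ is chosen small enough for Lemmas \ref{lem:heat} and \ref{lem:reg}. Define the cone
\[
\cC=\{u\in H^\sigma:\norm u_{H^\sigma}\le R\norm u_{L^2}\}.
\]
Its elements of mass less than $\mu_*$ lie in the interior of $U$. In both cases $\sigma$ is admissible, and we consider
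\[
\Gamma_\mu=\inf\{\cE(u):u\in U,\ \cQ(u)=\mu\},\qquad0<\mu<\mu_0,
\]
for a fixed finite $\mu_0\le\mu_*$. Constants may depend on $\mu_0$ but not on $\mu$.

\begin{lemma}\label{lem:gamma}
There is $\kappa>0$ such that $-\infty<\Gamma_\mu\le-\kappa\mu^{1+\beta}$. In the global case, $\cQ(u)=\mu$ and $\cE(u)\le0$ imply $\norm u_{H^{s/2}}^2\lesssim\mu$.
\end{lemma}

\begin{proof}
In the local case $\cE$ is bounded on $U$. In the global case, choose $t<\frac s2$ with $2t\ge\rho$ and $2t>r+\frac12$. Lemma \ref{lem:bounds}(i) with $\tau=0$ gives $|\cN(u)|\lesssim\mu^{1/2}\norm u_{H^t}^2$. Since $\jpb\xi^{2t}\le\varepsilon m(\xi)+C_\varepsilon$ for every $\varepsilon>0$, we obtain $\cE(u)\ge\frac12\cM(u)-C\mu^{3/2}$. This proves the lower bound and the last claim.

For the upper bound we use long waves, as in \cite{EGW,Mae,Mar}. Take a real $\phi$ with $\hat\phi\in C_c^\infty$, $\cQ(\phi)=1$ and $T_{n_0}(\phi,\phi,\phi)>0$, and put $u(x)=\sqrt{\mu t}\,\phi(tx)$. For small $t$ the spectrum of $u$ lies in $[-1,1]$, so $u\in U$. By dominated convergence, for all $t$ below some $t_0>0$,
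\[
\cE(u)\le C\mu t^{s'}-\tfrac13\mu^{3/2}t^{1/2}T_{n(t\cdot)}(\phi,\phi,\phi)\le C\mu t^{s'}-c\mu^{3/2}t^{1/2}.
\]
With $t=\theta\mu^{1/(2s'-1)}$, the right-hand side equals $(C\theta^{s'}-c\theta^{1/2})\mu^{1+\beta}$. Since $s'>\frac12$, it suffices to take $\theta$ small.
\end{proof}

\subsection{Estimates for near minimizers}
The next lemma shows that, in the local case, only functions in the cone compete for the infimum.

\begin{lemma}[Smoothing]\label{lem:heat}
In the local case there is $R$ such that the following holds for all small $\delta$. If $u\in U\setminus\cC$ and $\cE(u)<0$, then there is $v\in U\cap\cC$ with $\cQ(v)\le\cQ(u)$ and $\cE(v)<\cE(u)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:bounds}(iii) and Young's inequality give $\norm{N(u,u)}_{H^{\sigma-s}}\lesssim\norm u_{H^\sigma}^2$. Also, $m(\xi)\jpb\xi^{2\sigma-s}\ge c\jpb\xi^{2\sigma}-C$. Let $u^\tau=\exp(-\tau\jpb D^{2\sigma-s})u$. Both $\cQ(u^\tau)$ and $\norm{u^\tau}_{H^\sigma}$ decrease with $\tau$, and for $\tau>0$,
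\begin{align*}
\frac d{d\tau}\cE(u^\tau)&=-\int_\R\bigl(Mu^\tau-N(u^\tau,u^\tau)\bigr)\jpb D^{2\sigma-s}u^\tau\,dx\\
&\le-c\norm{u^\tau}_{H^\sigma}^2+C\norm{u^\tau}_{L^2}^2+C\norm{u^\tau}_{H^\sigma}^3 .
\end{align*}
If $R^2\ge2C/c$ and $\delta\le c/(2C)$, the derivative is negative as long as $u^\tau\notin\cC$. But $\cE(u^\tau)\to0>\cE(u)$ as $\tau\to\infty$, so the flow must meet the closed set $\cC$. Let $v$ be the first point at which it does.
\end{proof}

\section{Concentration--compactness}

\subsection{Excluding vanishing}
\begin{lemma}\label{lem:weak}
Let $\sigma$ be admissible, and let $(u_j)$ and $(v_j)$ be bounded in $H^\sigma$.
\begin{enumerate}
\item[(i)] If $u_j(\cdot+y_j)\rightharpoonup0$ for every real sequence $(y_j)$, then $\cN(u_j)\to0$.
\item[(ii)] If $u_j\rightharpoonup0$, then $T_n(u_j,v_j,w)\to0$ for every $w\in H^\sigma$.
\end{enumerate}
In particular, if $u_j\rightharpoonup u$, then $N(u_j,u_j)\rightharpoonup N(u,u)$ in $H^{-\sigma}$ and
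\begin{equation}\label{eq:split}
\cN(u_j)=\cN(u)+\cN(u_j-u)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:approx} it is enough to prove (i) and (ii) for the forms \eqref{eq:simple}. In (i), the hypothesis gives $\norm{\phi_1(D)u_j}_{L^\infty}\to0$, while the other two factors are bounded in $L^2$. In (ii), $\phi_1(D)u_j\to0$ pointwise and boundedly, so its product with $\phi_3(D)w$ tends to zero in $L^2$. The last assertions follow from (ii) on expanding $u_j=u+(u_j-u)$.
\end{proof}

A minimizing sequence for $\Gamma_\mu$ is bounded in $H^\sigma$ and satisfies $\cN(u_j)\ge-\cE(u_j)\to|\Gamma_\mu|>0$. By (i), a subsequence of translates has a non-zero weak limit.

\subsection{Excluding dichotomy}
\begin{lemma}[Subadditivity]\label{lem:sub}
If $u\in U$ and $\cQ(u)=\theta\mu$ with $0\le\theta\le1$, then $\cE(u)\ge\theta^{3/2}\Gamma_\mu$.
\end{lemma}

\begin{proof}
As $\Gamma_\mu<0$, we may assume $\cE(u)<0$. In the local case we may also assume $u\in\cC$, since the replacement in Lemma \ref{lem:heat} increases neither $\cE$ nor $\theta$. In both cases $\theta^{-1/2}u$ then lies in $U$ and has mass $\mu$. Because $\cM\ge0$,
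\[
\Gamma_\mu\le\theta^{-1}\cM(u)-\theta^{-3/2}\cN(u)\le\theta^{-3/2}\cE(u).\qedhere
\]
\end{proof}

\subsection{Existence of solutions}
\begin{lemma}[Prescribed mass]\label{lem:min}
Up to translations, every minimizing sequence for $\Gamma_\mu$ has a subsequence that converges in $H^{s/2}$ to a minimizer. Every minimizer solves \eqref{eq:steady} with $\lambda\ge\frac32\kappa\mu^\beta$.
\end{lemma}

\begin{proof}
We may assume that $u_j\rightharpoonup u\ne0$ in $H^\sigma$. Then $u\in U$ and $\cQ(u)=\theta\mu$ with $0<\theta\le1$. Put $z_j=u_j-u$. By weak convergence, $\cQ$, $\cM$ and $\norm\cdot_{H^\sigma}^2$ all split as in \eqref{eq:split}. Hence $\cQ(z_j)\to(1-\theta)\mu$, and $z_j\in U$ for large $j$. Lemma \ref{lem:sub} gives
\[
\Gamma_\mu=\cE(u)+\lim_j\cE(z_j)\ge\bigl(\theta^{3/2}+(1-\theta)^{3/2}\bigr)\Gamma_\mu .
\]
Since $\Gamma_\mu<0$, this forces $\theta=1$. Thus $z_j\to0$ in $L^2$, and $\cN(z_j)\to0$ by Lemma \ref{lem:weak}(i). Now $\Gamma_\mu=\cE(u)+\lim\cM(z_j)$, so $u$ is a minimizer and $\cM(z_j)\to0$.

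In the local case, any minimizer lies in $\cC$. Otherwise Lemmas \ref{lem:heat} and \ref{lem:sub} would give $v$ with $\Gamma_\mu\le\cE(v)<\Gamma_\mu$. So minimizers are interior points of $U$, and they solve \eqref{eq:steady} with a Lagrange multiplier $\nu=-\lambda$. Testing the equation with $u$, we find
\begin{equation}\label{eq:tested}
2\lambda\mu=3\cN(u)-2\cM(u)\ge-3\Gamma_\mu\ge3\kappa\mu^{1+\beta}.
\end{equation}
\end{proof}

\begin{lemma}[Prescribed speed]\label{lem:speed}
Under the hypotheses of Theorem \ref{thm:main}\textup{(c)}, equation \eqref{eq:steady} has a non-zero solution in $H^{s/2}$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
The exponent $\frac s2$ is admissible, and $\norm u_\lambda^2=2\cM(u)+2\lambda\cQ(u)$ defines an equivalent norm on $H^{s/2}$. Hence $S=\sup\{\cN(u):\norm u_\lambda=1\}$ is finite and positive. By Lemma \ref{lem:weak}(i) there is a maximizing sequence with a weak limit $u\ne0$. With $\theta=\norm u_\lambda^2$, equation \eqref{eq:split} gives $S\le(\theta^{3/2}+(1-\theta)^{3/2})S$. So $\theta=1$, the convergence is strong, and $u$ is a maximizer. It satisfies $N(u,u)=3S(M+\lambda)u$, and $u/(3S)$ solves \eqref{eq:steady}.
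\end{proof}

\subsection{Regularity of solutions}
\begin{lemma}\label{lem:reg}
Let $u$ solve \eqref{eq:steady} with $\lambda>0$, and let $k\ge0$.
\begin{enumerate}
\item[(i)] If $\rho<s$, $r<\frac{3s-1}2$ and $\norm u_{H^{s/2}}\le A$, then $\norm u_{H^k}\le C(k,A)\norm u_{H^{s/2}}$.
\item[(ii)] In the local case, if $u\in U$ and $\delta$ is small enough, independently of $k$, then $\norm u_{H^k}\le C(k)\norm u_{L^2}$.
\end{enumerate}
The constants do not depend on $\lambda$.
\end{lemma}

\begin{proof}
We use that $m+\lambda\gtrsim\jpb\xi^s$ for $|\xi|\ge1$, uniformly in $\lambda>0$. For (i), choose $t<\frac s2$ as in Lemma \ref{lem:bounds}(ii). For $k\ge\frac s2$,
\[
\norm u_{H^{k+s-2t}}\lesssim\norm u_{L^2}+\norm{N(u,u)}_{H^{k-2t}}\lesssim(1+A)\norm u_{H^k}.
\]
Each application gains the same positive amount $s-2t$, which proves (i).

For (ii), put $F=|\hat u|$ and $G=\jpb\cdot^bF$. Then $\norm G_{L^1(|\eta|>A)}\lesssim\delta\jpb A^{-1/2}$ for all $A\ge0$. By Lemma \ref{lem:bounds}(iii),
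\[
F(\xi)\lesssim\int_{|\eta|\le|\xi-\eta|}F(\xi-\eta)G(\eta)\,d\eta\qquad(|\xi|\ge1).
\]
Let $\omega(\xi)=\min(\jpb\xi,L)^k$ with $L\ge1$. On the domain of integration, $\omega(\xi)\le2^k\omega(\xi-\eta)$. If $|\eta|\le A$ and $|\xi|$ exceeds some $B=B(k,A)\ge1$, then $\omega(\xi)\le2\omega(\xi-\eta)$. Young's inequality therefore gives
\[
\norm{\omega F}_{L^2}\le\jpb B^k\norm F_{L^2}+C_0\delta\bigl(1+2^k\jpb A^{-1/2}\bigr)\norm{\omega F}_{L^2},
\]
with $C_0$ independent of $k$, $A$ and $L$. Take $\delta\le1/(4C_0)$ and $A=4^k$, absorb the last term, and let $L\to\infty$.
\end{proof}

Lemmas \ref{lem:speed} and \ref{lem:reg} prove Theorem \ref{thm:main}(c). Lemmas \ref{lem:gamma}, \ref{lem:min} and \ref{lem:reg} prove parts (a) and (b), apart from estimate (ii).

\section{Estimates for small solutions}

The following lemma completes the proof of Theorem \ref{thm:main}.

\begin{lemma}
Minimizers of $\Gamma_\mu$ satisfy $\norm{\hat u}_{L^1}\simeq\lambda\simeq\mu^\beta$, uniformly for $0<\mu<\mu_0$.
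\end{lemma}

\begin{proof}
Put $F=|\hat u|$ and $\varepsilon=\mu^\beta$, so that $\mu=\varepsilon^{2-1/s'}$ and $\lambda\gtrsim\varepsilon$. Since $|n|\lesssim\jpb{\xi_{\max}}^b$, we have
\[
\jpb\xi|\widehat{N(u,u)}(\xi)|\lesssim Z(\xi),\qquad Z=(\jpb\cdot^{b+1}F)*F .
\]
Estimate (i) of Theorem \ref{thm:main} gives $\norm Z_{L^2}\lesssim\mu^{1/2}\norm F_{L^1}$ and $\norm Z_{L^\infty}\lesssim\mu$.

Choose $q$ with $\max(1,1/s')<q<2$, let $q'$ be its conjugate exponent, and set $\theta=2/q'\in(0,1)$. By interpolation, $\norm Z_{L^{q'}}\lesssim\mu^{1/q}\norm F_{L^1}^\theta$. By Assumption $\mathfrak M$,
\[
\norm{\jpb\cdot^{-1}(m+\lambda)^{-1}}_{L^q}\lesssim\varepsilon^{\frac1{qs'}-1}.
\]
The equation and H\"older's inequality now yield
\[
\norm F_{L^1}\lesssim\varepsilon^{\frac1{qs'}-1}\mu^{1/q}\norm F_{L^1}^\theta=\varepsilon^{1-\theta}\norm F_{L^1}^\theta,
\]
so $\norm F_{L^1}\lesssim\varepsilon$. Finally, by \eqref{eq:tested},
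\[
2\lambda\mu\le3\cN(u)\lesssim\norm u_{L^2}\norm Z_{L^2}\lesssim\mu\norm F_{L^1}.
\]
Altogether, $\varepsilon\lesssim\lambda\lesssim\norm F_{L^1}\lesssim\varepsilon$.
\end{proof}

\section{Necessity of the conditions on the orders}

\subsection{Unbounded energy}
\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
Take $n=W$, and let $\hat u$ be the positive multiple of $\mathbf 1_E$ with $\cQ(u)=\mu$. If $r\ge s-\frac12$, let $E=\{K\le|\xi|\le3K\}$; then $\cN(u)\gtrsim\mu^{3/2}K^{r+1/2}$. If $\rho\ge s$, let $E=[-1,1]\cup\{K\le|\xi|\le K+1\}$; then $\cN(u)\gtrsim\mu^{3/2}K^\rho$. In both cases $\cE(u)\le K^s(C\mu-c\mu^{3/2})$ for $K\ge2$. For large $\mu$ this tends to $-\infty$ as $K\to\infty$.
\end{proof}

\subsection{Speeds without waves}
Write $P_+=P_{(0,\infty)}$ and $P_-=P_{(-\infty,0)}$. The next lemma is a variant of Coburn's argument for Toeplitz operators \cite{Co}.

\begin{lemma}\label{lem:coburn}
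Let $V\in L^2\cap L^\infty$ be real and let $c\in\mathbb C$. If $z\in L^2$ satisfies $z=P_+(V(c+z))$, then $(1-V)|c+z|^2=|c|^2$ almost everywhere.
\end{lemma}

\begin{proof}
With $y=-P_-(V(c+z))$ we have $(1-V)(c+z)=c+y$. Hence
\[
(1-V)|c+z|^2-|c|^2=c\bar z+\bar cy+y\bar z .
\]
The right-hand side lies in $L^2+L^1$ and has spectrum in $(-\infty,0]$. The left-hand side is real, so both vanish.
\end{proof}

The following interaction will be used twice. Let $J$ be a bounded symmetric set, $A\in\R$ and $K>\sup J$. Let $\nu_*$ be such that $m-\nu_*\simeq\jpb\xi^s$ on $(K,\infty)$. Define
\begin{equation}\label{eq:terminal}
\begin{gathered}
\cN_*(u)=\int_\R V|w|^2\,dx,\qquad V=AP_Ju,\qquad w=\ell(D)u,\\
\ell=(m-\nu_*)^{1/2}\mathbf 1_{(K,\infty)} .
\end{gathered}
\end{equation}
Its symbol is three times the symmetrization of $A\mathbf 1_J(\xi_1)\ell(\xi_2)\ell(-\xi_3)$. This is real and even, and has order $(s,r)$ for every $r$. Moreover,
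\begin{equation}\label{eq:gradient}
\cN_*'(u)=AP_J|w|^2+2\re\bigl(\ell(D)(Vw)\bigr),
\end{equation}
whose Fourier transform on $(K,\infty)$ is $\ell\,\widehat{Vw}$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(c)}]
\emph{The case $\rho\ge s$.} Take $\cN=\cN_*$ with $J=[-1,1]$, $A=1$, $K=2$ and $\nu_*=\nu$. A solution of \eqref{eq:steady} satisfies $\hat w=\widehat{Vw}$ on $(K,\infty)$. Lemma \ref{lem:coburn}, with $c=0$ and $z=e^{-iKx}w$, gives $(1-V)|w|^2=0$. Since $V$ is real-analytic and in $L^2$, we have $V\ne1$ almost everywhere, so $w=0$. Then $N(u,u)=0$ by \eqref{eq:gradient}, and $u=0$.

\emph{The case $r\ge\frac{3s-1}2$.} Let $h$ be the indicator function of $\{\xi_{\max}\le4\xi_{\min}\}$, and let $N_h$ be the associated operator. Put
\[
n=h\prod_{i=1}^3\psi(\xi_i),\qquad\psi=(m+\lambda)^{1/2}\jpb\cdot^{-1/6}.
\]
This symbol has order $(\rho,\frac{3s-1}2)$ for every $\rho$. If $u\in H^\infty$ solves \eqref{eq:steady}, then $v=\psi(D)u\in H^\infty$ solves $\jpb D^{1/3}v=N_h(v,v)$. We show that $v=0$ by a Pohozaev argument that needs no spatial decay. Set
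\begin{gather*}
p_t(\xi)=(t^2+\xi^2)^{1/6},\qquad v_t(x)=t^{1/3}v(tx),\\
\mathcal J_t(f)=\frac12\int_\R p_t|\hat f|^2\,d\xi-\frac13T_h(f,f,f).
\end{gather*}
As $h$ is homogeneous of degree zero, $v_t$ is a critical point of $\mathcal J_t$ and $\mathcal J_t(v_t)=\mathcal J_1(v)$. Subtract the equations for $v_t$ and $v$, and test with $d=v_t-v$. This gives
\begin{equation}\label{eq:diff}
\norm d_{H^{1/6}}^2=T_h(v+v_t,d,d)+O\bigl(|t-1|\,\norm d_{L^2}\bigr).
\end{equation}

We claim that $\norm d_{H^{1/6}}=O(|t-1|)$ as $t\to1$. If not, there is a sequence $t\to1$ along which $\norm d_{H^{1/6}}/|t-1|\to\infty$. Since $d/(t-1)$ converges in distributions, $z=d/\norm d_{H^{1/6}}$ tends weakly to zero, and \eqref{eq:diff} gives $T_h(v+v_t,z,z)\to1$. On the other hand,
\begin{equation}\label{eq:Th}
|T_h(f,z,z)|\le\norm{\hat f}_{L^1}\norm z_{L^2}^2 .
\end{equation}
Up to an arbitrarily small error, we may thus replace $v+v_t$ by a fixed $f$ with compact spectrum. For such $f$ only a compact part of the support of $h$ contributes, so $T_h(f,z,z)\to0$ by Lemma \ref{lem:weak}(ii). This contradiction proves the claim.

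Since $v$ is critical for $\mathcal J_1$, the claim and \eqref{eq:Th} imply
\[
\frac12\int_\R(p_1-p_t)|\hat v_t|^2\,d\xi=\mathcal J_1(v_t)-\mathcal J_1(v)=O(|t-1|^2).
\]
Dividing by $t-1$ and letting $t\to1$, we get $\int\jpb\xi^{-5/3}|\hat v|^2\,d\xi=0$. Hence $v=0$ and $u=0$.
\end{proof}

\subsection{A forced Toeplitz equation}
We call a function $F$ \emph{$\theta$-flat} on a bounded interval $I$ if
\[
\norm{F-c}_{L^2(I)}\le\theta|c|\,|I|^{1/2}\qquad\text{for some }c\in\mathbb C\setminus\{0\}.
\]
If $F$ is $\frac1{10}$-flat, then $|\int_IF|\ge\frac12\int_I|F|>0$.

\begin{lemma}\label{lem:toeplitz}
Let $V_*\in L^2$ be real, with spectrum in $[-a,a]$. Suppose that $\max V_*>1$ and that $V_*'\ne0$ wherever $V_*=1$. Then there is $\varepsilon_0\in(0,\frac12)$ with the following property. Assume that
\begin{itemize}
\item $V$ is real, has spectrum in $[-a,a]$, and $\norm{V-V_*}_{L^2}\le\varepsilon_0$;
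\item $g\in C^1([0,\infty))$ is real, and $|g-1|+\jpb\xi|g'|\le\varepsilon_0$;
\item $\hat f$ is supported and $\frac1{10}$-flat on an interval $[0,l]$ with $l\le\varepsilon_0$.
\end{itemize}
Then no $w\in H^1$ with spectrum in $[0,\infty)$ satisfies
\begin{equation}\label{eq:toeplitz}
g\,(\hat w-\hat f)=\widehat{Vw}\qquad\text{on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
\emph{An a priori estimate.} Extend $g$ evenly and let $L=g(D)-V$. We use a positive commutator, as in Mourre's method \cite{Mo}, with the symmetric operator $X=\frac12(V'D+DV')$. One has
\[
[X,L]=iV'^2+[X,g(D)].
\]
On the Fourier side, $[X,g(D)]$ has a kernel bounded by
\[
|\widehat{V'}(\xi-\zeta)|\,|\xi+\zeta|\,|g(\xi)-g(\zeta)|\lesssim\varepsilon_0|\widehat{V'}(\xi-\zeta)|,
\]
so its norm on $L^2$ is $O(\varepsilon_0)$. For $z\in H^1$ we have $([X,L]z,z)=2i\im(XLz,z)$. Therefore
\begin{align*}
\norm{V'z}_{L^2}^2&\lesssim\norm{Lz}_{H^1}\norm z_{L^2}+\varepsilon_0\norm z_{L^2}^2,\\
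\norm{(1-V)z}_{L^2}&\le\norm{Lz}_{L^2}+\varepsilon_0\norm z_{L^2}.
\end{align*}
The function $(1-V_*)^2+V_*'^2$ is positive and tends to $1$ at infinity, and $\norm{V-V_*}_{C^1}\lesssim\varepsilon_0$. Hence, for small $\varepsilon_0$,
\[
\norm z_{L^2}\lesssim\norm{Lz}_{H^1}.
\]
If $w$ solves \eqref{eq:toeplitz} and $z=w-f$, then $Lz=P_+(Vf)-P_-(Vz)$. This function has spectrum in $[-a,a+1]$, so
\begin{equation}\label{eq:apriori}
\norm z_{L^2}\lesssim\norm{Vf}_{L^2}+\norm{P_-(Vz)}_{L^2},
\end{equation}
with a constant that depends only on $V_*$ and $a$.

\emph{Passing to the limit.} Suppose that the lemma fails along a sequence $\varepsilon_0\to0$, with data $V_j,g_j,f_j$ and solutions $w_j=z_j+f_j$. Normalize so that $\norm{z_j}_{L^2}+\norm{\hat f_j}_{L^1}=1$. Along a subsequence, $z_j\rightharpoonup z$ in $L^2$, and $f_j$ converges pointwise and boundedly to a constant $c$. By flatness, $c=0$ only if $\norm{\hat f_j}_{L^1}\to0$.

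Dominated convergence gives $V_jf_j\to cV_*$ in $L^2$. Also $P_-(V_jz_j)=P_-(V_jP_{[0,a]}z_j)$, and $P_{[0,a]}z_j$ converges pointwise and boundedly. Hence $P_-(V_jz_j)\to P_-(V_*z)$ in $L^2$. By \eqref{eq:apriori} and the normalization, $c$ and $z$ are not both zero.

The limit of \eqref{eq:toeplitz} is $z=P_+(V_*(c+z))$, so Lemma \ref{lem:coburn} gives $(1-V_*)|c+z|^2=|c|^2$. Since $V_*>1$ on an interval, $c=0$. Since $V_*\ne1$ almost everywhere, $z=0$. This is a contradiction.
\end{proof}

\subsection{A symbol without solitary waves}
Assume the hypotheses of Theorem \ref{thm:sharp}(a). Let $\Sigma=\R$ if $s>0$ and $m$ is strictly increasing on $(0,\infty)$, and let $\Sigma=(-\infty,0]$ otherwise. For each $\nu\in\Sigma$, the set $\{m=\nu\}$ has measure zero, and $m-\nu\simeq\jpb\xi^s$ for large $\xi$. Fix an admissible $\sigma\ge\frac s2+1$.

Let $\cX$ be the set of real, even, symmetric, measurable symbols with
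\[
n=1\quad\text{for }\xi_{\max}\le1,\qquad|n|\le W\quad\text{for }\xi_{\max}>1 .
\]
Convergence in $L^4_{\rm loc}$ makes $\cX$ a complete metric space. For a closed ball $\cB\subset\R\times H^\sigma$, let $\cX_\cB$ consist of those $n\in\cX$ for which \eqref{eq:steady} has a solution $(\nu,u)\in\cB$. The ball is weakly compact, so $\cX_\cB$ is closed by Lemmas \ref{lem:approx} and \ref{lem:weak}.

\begin{lemma}\label{lem:dense}
Let $\nu_*\in\Sigma$, and let $u_*\in H^\sigma$ be real with spectrum not contained in $[-\frac12,\frac12]$. Then $\cX_\cB$ has empty interior for some ball $\cB$ of positive radius centred at $(\nu_*,u_*)$.
\end{lemma}

\begin{proof}
\emph{Choice of the ball.} Choose an $L^2$-Lebesgue point $a_0>\frac12$ of $\hat u_*$ such that $\hat u_*(a_0)\ne0$ and $m(a_j)\ne\nu_*$ for all $j\ge1$, where $a_j=2^ja_0$. Then
\[
2\gamma:=\inf_{j\ge1}|m(a_j)-\nu_*|>0 .
\]
Let $I_0\subset(\frac12a_0,\frac32a_0)$ be an interval centred at $a_0$ on which $\hat u_*$ is $\frac1{20}$-flat, and put $J=I_0\cup(-I_0)$. The function $P_Ju_*$ is real, smooth and non-zero. By Sard's theorem there is $A\in\R$ such that $V_*=AP_Ju_*$ satisfies the hypotheses of Lemma \ref{lem:toeplitz}, with $a=2a_0$. Let $\varepsilon_0$ be given by that lemma.

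Fix $K_0\ge2a_0$ with $m-\nu_*\simeq\jpb\xi^s$ on $[K_0,\infty)$. On this half-line, the function $g=(m-\nu)/(m-\nu_*)$ satisfies $|g-1|+\jpb\xi|g'|\lesssim|\nu-\nu_*|$. We can therefore take $\cB$ so small that, for all $(\nu,u)\in\cB$,
\begin{equation}\label{eq:ball}
\begin{gathered}
|\nu-\nu_*|\le\gamma,\qquad\hat u\text{ is }\tfrac1{10}\text{-flat on }I_0,\qquad\norm{AP_Ju-V_*}_{L^2}\le\varepsilon_0,\\
|g-1|+\jpb\xi|g'|\le\varepsilon_0\quad\text{on }[K_0,\infty).
\end{gathered}
\end{equation}

\emph{Perturbation of the symbol.} Let $n\in\cX$, with cubic form $\cN$. We choose, in this order, a large integer $p$, short intervals $I_1,\dots,I_p$ centred at $a_1,\dots,a_p$, and a small $\varepsilon>0$. The intervals lie in $(1,\infty)$ and are disjoint from each other and from $I_0$. We also require $|I_p|\le\varepsilon_0$ and $K:=\inf I_p\ge K_0$. Put
\[
u_j=P_{I_j}u,\qquad E=(-K,K)\setminus\bigcup_{j=1}^{p-1}\bigl(I_j\cup(-I_j)\bigr).
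\]
With $\cN_*$ as in \eqref{eq:terminal}, let $\tilde n$ be the symbol of
\[
\widetilde\cN(u)=\cN(P_Eu)+2\varepsilon\re\sum_{j=0}^{p-1}\int_\R u_j^2\,\overline{u_{j+1}}\,dx+\cN_*(u).
\]
All three terms have real, even symbols. The first symbol is $n\mathbf 1_{E^3}$, and the other two vanish on $E^3$.

The symbol of $\cN_*$ is $O(\jpb{\xi_{\max}}^s)$, uniformly in $K$. It is supported where $\xi_{\min}\le2a_0$ and $\xi_{\max}\ge K$. Since $\rho>s$, it is bounded by $W/2$ once $p$ is large. The symbol of the middle term has compact support and is bounded by $W/2$ once $\varepsilon$ is small. As $[-1,1]\subset E$, we conclude that $\tilde n\in\cX$. Moreover $\tilde n=n$ on $E^3$, so $\tilde n$ is as close to $n$ as we wish when $p$ is large and $\sum_{j\ge1}|I_j|$ is small. It remains to arrange that $\tilde n\notin\cX_\cB$.

\emph{Propagation of flatness.} Suppose that $(\nu,u)\in\cB$ solves \eqref{eq:steady} with the symbol $\tilde n$. Restricting the equation to $I_j$ and to $(K,\infty)$, and using \eqref{eq:gradient}, we get
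\begin{align}
(M-\nu)u_j&=\varepsilon P_{I_j}\bigl(u_{j-1}^2+2\overline{u_j}\,u_{j+1}\bigr)&&\text{for }1\le j<p,\label{eq:chain}\\
(m-\nu)\hat u&=\ell\,\widehat{Vw}+\varepsilon\mathbf 1_{I_p}\widehat{u_{p-1}^2}&&\text{on }(K,\infty).\label{eq:end}
\end{align}
We show by induction that $\hat u$ is $\frac1{10}$-flat on $I_0,\dots,I_{p-1}$. All smallness conditions below are uniform over $\cB$. The case of $I_0$ is part of \eqref{eq:ball}.

Assume flatness on $I=I_{j-1}$, where $1\le j\le p$. Write $\widehat{u_{j-1}}=c(\mathbf 1_I+e)$, with $e$ supported in $I$ and $\norm e_{L^2}\le\frac1{10}|I|^{1/2}$. Then
\[
\sqrt{2\pi}\,\widehat{u_{j-1}^2}=c^2\bigl(\mathbf 1_I*\mathbf 1_I+2\cdot\mathbf 1_I*e+e*e\bigr).
\]
At a point $a_j+\zeta$ with $|\zeta|\le|I|$, the first two terms in the bracket add up to
\[
|I|+2\int_Ie\,d\xi+O\bigl(|\zeta|^{1/2}|I|^{1/2}\bigr).
\]
Here $\bigl||I|+2\int_Ie\bigr|\ge\frac45|I|$, whereas $|e*e|\le\frac1{100}|I|$. The relative deviation from a constant is thus at most $\frac1{80}+O((|\zeta|/|I|)^{1/2})$. So $\widehat{u_{j-1}^2}$ is $\frac1{40}$-flat on $I_j$, provided that $|I_j|/|I_{j-1}|$ is below an absolute constant.

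If $j<p$, put $y=(m(a_j)-\nu)u_j$ and note that $|m(a_j)-\nu|\ge\gamma$. The norm $\norm{u_{j+1}}_{L^\infty}\le\norm{\hat u}_{L^1}$ is bounded on $\cB$. By \eqref{eq:chain},
\begin{align*}
\norm{y-\varepsilon P_{I_j}(u_{j-1}^2)}_{L^2}&\le\Bigl(\sup_{I_j}|m-m(a_j)|+2\varepsilon\norm{u_{j+1}}_{L^\infty}\Bigr)\norm{u_j}_{L^2}\\
&\le\tfrac1{40}\norm y_{L^2},
\end{align*}
if $I_j$ is short and $\varepsilon$ is small. By the triangle inequality $\hat y$, and hence $\hat u$, is $\frac1{10}$-flat on $I_j$. This closes the induction, and also shows that $\widehat{u_{p-1}^2}$ is $\frac1{40}$-flat on $I_p$.

\emph{Conclusion.} Define
\[
\hat f=\varepsilon(g\ell)^{-1}\mathbf 1_{I_p}\widehat{u_{p-1}^2}.
\]
The factor $g\ell=(m-\nu)(m-\nu_*)^{-1/2}$ is positive and continuous near $a_p$, uniformly in $\nu$. So $\hat f$ is $\frac1{10}$-flat on $I_p$ if this interval is short enough. Dividing \eqref{eq:end} by $\ell$ gives
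\[
g\,(\hat w-\hat f)=\widehat{Vw}\qquad\text{on }(K,\infty),
\]
where $w\in H^{\sigma-s/2}\subset H^1$. After a shift by $K$ in frequency, this contradicts Lemma \ref{lem:toeplitz}, whose hypotheses hold by \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
The space $\R\times H^\sigma$ is separable, so countably many of the balls in Lemma \ref{lem:dense} cover all the pairs $(\nu_*,u_*)$ considered there. By Baire's theorem, some $n\in\cX$ lies in none of the corresponding closed sets $\cX_\cB$.

For this $n$, any solution $u\in H^\sigma$ with $\nu\in\Sigma$ has spectrum in $[-\frac12,\frac12]$. Then $N(u,u)=u^2$, and $\widehat{u^2}=(m-\nu)\hat u$. If $u\ne0$, let $a>0$ be the largest point of its spectrum. By Titchmarsh's theorem, the convex hull of the support of a convolution of compactly supported functions is the sum of the convex hulls of their supports \cite[Theorem 4.3.3]{Ho}. Hence $2a$ belongs to the spectrum of $u^2$, which contradicts the equation. So $u=0$.
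\end{proof}

\appendix
\section{Comparison with related equations}\label{app}

\subsection{Babenko's equation}
Let $k(\xi)=\xi\coth\xi$. Gravity waves on water of unit depth are described by
\[
c^2k(D)\eta-\eta-\eta\,k(D)\eta-\tfrac12k(D)\eta^2=0 .
\]
As in \cite[Appendix B]{Mar}, substitute $\eta=k(D)^{-1/2}u$. This gives \eqref{eq:steady} with
\[
\nu=-c^2,\qquad m=-\frac1k,\qquad n=\frac{k(\xi_1)+k(\xi_2)+k(\xi_3)}{2\sqrt{k(\xi_1)k(\xi_2)k(\xi_3)}} .
\]
Here $s=0$, $s'=2$ and $(\rho,r)=(0,-\frac12)$. Theorem \ref{thm:main}(a) yields smooth waves of every small mass, with $c^2-1\simeq\mu^{2/3}$. Small solitary gravity waves are classical \cite{FH}; what is new is that they now fall under the general theorem.

The quadratic truncation with surface tension in \cite[Appendix B]{Mar} has $m(\xi)=(1+\tau\xi^2)/k(\xi)$ and $r_1=r_2=r_3=\frac12$. For Bond number $\tau>\frac13$, this gives $s=1$, $s'=2$ and $(\rho,r)=(1,\frac32)$. So Theorem \ref{thm:main}(a) applies here as well.

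\subsection{An equation whose waves have bounded mass}
Let $m(\xi)=\xi^2$ and $n=1+\frac14(\xi_1^2+\xi_2^2+\xi_3^2)$, so that $\rho=r=s=2$ and $\cN(u)=\int(\frac13u^3+\frac12uu_x^2)\,dx$. A solitary wave with $\lambda>0$ satisfies the first integral
\[
(1-u)u_x^2=u^2\bigl(\lambda-\tfrac23u\bigr).
\]
Its only non-zero extreme value is $\frac32\lambda$. The value $u=1$ can occur only if $\lambda=\frac23$. In that case $u_x^2=\frac23u^2$ wherever $u<1$, which rules out a smooth crest. Hence $\lambda<\frac23$, and $u$ is a single hump with $u_x^2\ge u^2(\lambda-\frac23u)$. Integration gives $\mu\le3\lambda^{3/2}<2$. Thus $\mu_*$ in Theorem \ref{thm:main}(a) cannot in general be taken infinite.

\begin{thebibliography}{99}

\bibitem{Ar} M. N. Arnesen, \emph{Existence of solitary-wave solutions to nonlocal equations}, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1506.05256.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).

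\bibitem{Bu} B. Buffoni, \emph{Existence and conditional energetic stability of capillary-gravity solitary water waves by minimisation}, Arch. Ration. Mech. Anal. 173 (2004).

\bibitem{Co} L. A. Coburn, \emph{Weyl's theorem for nonnormal operators}, Michigan Math. J. 13 (1966).

\bibitem{DN} E. Dinvay and D. Nilsson, \emph{Solitary wave solutions of a Whitham--Boussinesq system}, Nonlinear Anal. Real World Appl. 60 (2021); arXiv:1903.11292.

\bibitem{DNW} V. Duch\^ene, D. Nilsson and E. Wahl\'en, \emph{Solitary wave solutions to a class of modified Green--Naghdi systems}, J. Math. Fluid Mech. 20 (2018).

\bibitem{EGW} M. Ehrnstr\"om, M. D. Groves and E. Wahl\'en, \emph{On the existence and stability of solitary-wave solutions to a class of evolution equations of Whitham type}, Nonlinearity 25 (2012); arXiv:1203.3228.

\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013).

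\bibitem{FH} K. O. Friedrichs and D. H. Hyers, \emph{The existence of solitary waves}, Comm. Pure Appl. Math. 7 (1954).

\bibitem{Hi} F. Hildrum, \emph{Solitary waves in dispersive evolution equations of Whitham type with nonlinearities of mild regularity}, Nonlinearity 33 (2020); arXiv:1903.03354.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Dispersive perturbations of Burgers and hyperbolic equations I: local theory}, SIAM J. Math. Anal. 46 (2014).

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{Mae} O. I. H. Maehlen, \emph{Solitary waves for weakly dispersive equations with inhomogeneous nonlinearities}, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1902.05372.

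\bibitem{Mar} J. U. Marstrander, \emph{Solitary waves for dispersive equations with Coifman--Meyer nonlinearities}, arXiv:2307.03628.

\bibitem{Mar2} J. U. Marstrander, \emph{Remarks on solitary waves in equations with nonlocal cubic terms}, arXiv:2406.15148.

\bibitem{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

\bibitem{We} M. I. Weinstein, \emph{Existence and dynamic stability of solitary wave solutions of equations arising in long wave propagation}, Comm. Partial Differential Equations 12 (1987).

\end{thebibliography}

\end{document}
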